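\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Counting Toric Fano $n$-folds with Terminal Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This paper estimates the number of toric Fano $n$-folds with terminal singularities. Its logarithm has order $4^n$. The same holds for the $\Q$-factorial, the non-$\Q$-factorial and the maximal cases separately, whereas for the minimal cases the order is $2^n$. If $\rho\to\infty$ and $\rho=o(2^n)$, there are $s_n^{(2+o(1))\rho}$ $\Q$-factorial cases of Picard number $\rho$, where $s_n$ is the $n$th Sylvester number.
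\end{abstract}
\maketitle

\section{Background and Introduction}

A normal projective variety is \emph{Fano} if its anticanonical divisor is $\Q$-Cartier and ample. A toric Fano $n$-fold $X$ is described by the lattice polytope $P\subset\R^n$ whose vertices are the primitive generators of the rays of its fan; see \cite{Ful93} for the general theory. Isomorphism of varieties corresponds to equivalence of polytopes under $GL(n,\Z)$.

We call a lattice polytope \emph{terminal} if it has exactly one lattice point other than its vertices, and this point is interior. Unless stated otherwise the point is the origin. The singularities of $X$ are terminal precisely when $P$ is terminal, and $X$ is $\Q$-factorial precisely when $P$ is simplicial. If $P$ has $n+\rho$ vertices then the class group of $X$ has rank $\rho$; in the $\Q$-factorial case this is the Picard number. A terminal polytope is \emph{minimal} if no vertex can be removed, and \emph{maximal} if no vertex can be added, so as to leave a terminal polytope.

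Let $T(n,\rho)$ be the number of classes of terminal $n$-polytopes with $n+\rho$ vertices, and let $Q(n,\rho)$ count the simplicial ones. Write $T(n)$ and $Q(n)$ for the sums over $\rho$, and $T_{\min}(n)$ and $T_{\max}(n)$ for the numbers of minimal and maximal classes. Kasprzyk's classification \cite{Kas06}, which builds on work of A.~Borisov and L.~Borisov, gives
$$Q(3)=233,\qquad T(3)-Q(3)=401,\qquad T_{\min}(3)=13,\qquad T_{\max}(3)=9.$$
Our aim is to find how these four numbers grow with the dimension.

Later classifications include the $674{,}688$ canonical toric Fano $3$-folds \cite{Kas10} and the value $Q(4,1)=35{,}947$ \cite{Kas13}. Ghirlanda \cite{Ghi26} gives an algorithm for the $\Q$-factorial case of Picard number one in any dimension, and lists the canonical $4$-simplices. In general $T(n)$ is finite \cite{Hen83,LZ91,BB92}, and the volume bound of Averkov, Kr\"umpelmann and Nill \cite{AKN15} leads to $\log T(n)\leq n^{O(1)}4^n$. We know of no earlier lower bound of comparable size. Most of the $\Q$-factorial examples counted below have exponentially large Picard number, in contrast with the bound $2n$ in the Gorenstein case \cite{Cas06,HN26}.

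Our method has four steps:
\begin{itemize}
\item[(i)] Project a terminal polytope repeatedly along its longest chord, and count the ways of reversing each projection.
\item[(ii)] Show that if the origin is very close to a facet, then the vertices off that facet can be lifted to one more dimension almost at will, while the origin moves closer still.
\item[(iii)] Construct a starting polytope whose facets are nearly simplices, so that random lifts make it simplicial.
\item[(iv)] Construct a second starting polytope, with a vertex in nearly every class modulo $2$.
\end{itemize}
Step (i) combines Korkine--Zolotarev reduction with the method of Hensley \cite{Hen83}, in the sharp form developed in \cite{Ave12,AKN15,Amb16}. The remaining steps start from the Sylvester simplices of \cite{ZPW82,Hen83}, a terminal relative of which appears in \cite{Kas13}. Lifting vertices to arbitrary heights is a familiar source of polytopes without non-vertex lattice points, going back to Reeve's tetrahedra.

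The \emph{Sylvester numbers} $2,3,7,43,\ldots$ are defined by $t_0=1$, $s_k=t_{k-1}+1$ and $t_k=t_{k-1}s_k$. Since $t_{k+1}\geq t_k^2$ and $s_{k+1}\leq s_k^2$, there is a constant $\xi=0.234\ldots$ such that
\begin{equation}\label{growth}
\log t_{k-1}\leq 2^k\xi\leq\log s_k\leq\log t_{k-1}+1\qquad(k\geq1).
\end{equation}
We can now state the results.

\begin{thm}\label{main}
Let $0<\delta<1$. There exists $c>0$ such that, for all sufficiently large $n$,
\begin{itemize}
\item[(i)] $T(n,\rho)\leq s_n^{(2+\delta)\rho+6}$ for every $\rho\geq1$;
\item[(ii)] $Q(n,\rho)\geq s_n^{(2-\delta)\rho}$ for $1\leq\rho\leq c2^n$;
\item[(iii)] $T(n,\rho)-Q(n,\rho)\geq s_n^{(4/5-\delta)\rho}$ for $n\leq\rho\leq(1-\delta)2^n$;
\item[(iv)] $T(n,\rho)\leq\exp(n^32^n)$ for $\rho\geq(1+\delta)2^n$.
\end{itemize}
In particular, if $\rho\to\infty$ and $\rho=o(2^n)$ then
$$\log Q(n,\rho)\sim\log T(n,\rho)\sim2\rho\log s_n.$$
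\end{thm}

Thus $\log T(n,\rho)$ has order $\rho2^n$ for all $\rho\leq(1-\delta)2^n$, and by (iv) the threshold $2^n$ is the correct one.

\begin{thm}\label{total}
As $n\to\infty$ we have $\log Q(n)=\Theta(4^n)$. Each of $T(n)$, $T(n)-Q(n)$ and $T_{\max}(n)$ lies between $s_n^{(4/5-o(1))2^n}$ and $s_n^{(2+o(1))2^n}$, and so also has logarithm $\Theta(4^n)$. Finally,
$$s_n^{2-o(1)}\leq T_{\min}(n)\leq s_n^{10+o(1)}.$$
\end{thm}

The orders of growth in Theorem~\ref{total} are exact, but we have not determined the leading constants.

\section{Counting from Above: The Longest Chords}\label{upper}

We begin with a standard parity argument (compare \cite{ABDL17}).

\begin{lem}\label{parity}
Two distinct vertices of a terminal $n$-polytope which are congruent modulo $2$ are negatives of each other. There are at most $2^{n+1}-2$ vertices.
\end{lem}
\begin{proof}
The midpoint of two such vertices is a non-vertex lattice point, hence the origin. No vertex lies in $2\Z^n$, since vertices are primitive.
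\end{proof}

The next lemma is a version of the sharp bounds in \cite{AKN15,Amb16} which allows several interior points. The inequalities (\ref{prodsum}) are Averkov's \cite{Ave12}, and the end of the proof follows Soundararajan \cite{Sou05}.

\begin{lem}\label{deep}
Let $P\subset\R^k$ be a lattice polytope with an interior lattice point, and let $g$ be any interior point. Then $t_k^{-1}g+(1-t_k^{-1})P$ contains a lattice point.
\end{lem}
\begin{proof}
The sets $\beta g+(1-\beta)P$ decrease as $\beta\in[0,1]$ increases. Let $\beta_0>0$ be the largest value for which this set contains a lattice point $u$. We may assume $\beta_0<1$. Then $u\in\beta_0g+(1-\beta_0)\partial P$, so there is a convex combination
$$u=\beta_0g+\beta_1v_1+\ldots+\beta_jv_j,\qquad\beta_1\geq\ldots\geq\beta_j>0,$$
with $j\leq k$ and the $v_i$ vertices. Put $r_a=1-\beta_1-\ldots-\beta_a$. We claim that
\begin{equation}\label{prodsum}
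\beta_1\cdots\beta_a\leq r_a\qquad(1\leq a\leq j).
\end{equation}
Write $M=m_1+\ldots+m_a$. The $a$ linear forms $m_i/\beta_i-M$ have determinant $r_a/(\beta_1\cdots\beta_a)$. If this is less than $1$, Minkowski's theorem gives a non-zero $m\in\Z^a$ with $|m_i/\beta_i-M|<1$ for all $i$. Since $M=0$ would force $m=0$, we may take $M\geq1$. The lattice point $(M+1)u-\sum_{i\leq a}m_iv_i$ is then a convex combination of $g$ and the $v_i$ in which $g$ has weight $(M+1)\beta_0$. This contradicts the choice of $\beta_0$, and proves (\ref{prodsum}).

As $\beta_0=r_j$, it is enough to show that $r_a\geq1/t_a$ for all $a$. Take the least $a$ for which this fails. By (\ref{prodsum}) we have $\prod_{i\leq a}\beta_is_i<1$. Let $b\leq a$ be the largest index with $\prod_{i=b}^a\beta_is_i<1$. Then $\prod_{i=b}^l\beta_is_i<1$ whenever $b\leq l\leq a$. Since the $\beta_i$ are non-increasing, summation by parts gives
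$$\sum_{i=b}^a\Bigl(\beta_i-\frac1{s_i}\Bigr)\leq\sum_{i=b}^a\beta_i\log(\beta_is_i)<0.$$
Using $1/s_i=1/t_{i-1}-1/t_i$ we obtain $r_a>r_{b-1}-1/t_{b-1}+1/t_a\geq1/t_a$, a contradiction.
\end{proof}

Let $P=P_n$ be terminal. Given $P_k\subset\R^k$, let $L_k$ be the largest real number such that $L_kb\in P_k-P_k$ for some non-zero $b\in\Z^k$, and let $P_{k-1}$ be the projection of $P_k$ along such a $b$. We choose lattice coordinates in which each projection forgets the last coordinate.

\begin{lem}\label{chords}
We have $L_k\leq(n+1)2^nt_{k-1}$. If $-P\subset CP$ then also $L_k\leq2^n(1+C)$.
\end{lem}
\begin{proof}
Put $D=P-P$ and $\mu_k=1/L_k$. Choose $d_k\in\mu_kD$ whose first $k$ coordinates are $(0,\ldots,0,1)$. For some $|\alpha|\leq1/2$, the image of $d_{k-1}+\alpha d_k$ in $\R^k$ is a non-zero lattice vector. Hence $\mu_k\leq\mu_{k-1}+\mu_k/2$, that is, $\mu_k\leq2\mu_{k-1}$.

If $-P\subset CP$ then $D\subset(1+C)P$. Since $e_n$ is not interior to $P$ we get $L_n\leq1+C$, and the second assertion follows.

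For the first, let $g$ be the centroid of $P$, so that $D\subset(n+1)(P-g)$. Put $t=t_{k-1}$. Lemma~\ref{deep}, applied to $P_{k-1}$, gives $x\in t^{-1}g+(1-t^{-1})P$ whose first $k-1$ coordinates are integers. We have $x+\frac1{(n+1)t}D\subset P$. Choose $\alpha_k,\ldots,\alpha_n\in[-1,1]$ in turn so that $x+\sum\alpha_id_i\in\Z^n$. There are at least two choices for $\alpha_k$, so $x+(\mu_k+\ldots+\mu_n)D$ contains two lattice points. They cannot both be interior to $P$. Therefore $\frac1{(n+1)t}\leq\mu_k+\ldots+\mu_n\leq2^n\mu_k$.
\end{proof}

\begin{prop}\label{count}
Let $B_1,\ldots,B_n\geq1$ and $\rho\geq0$. Consider the sets of $n+\rho$ points which span $\R^n$ and lie in some terminal polytope with $L_k\leq B_k$ for all $k$. Up to the action of $GL(n,\Z)$ their number is at most
$$\prod_{k=1}^n(3nB_k)^{\rho+1+2(n-k)}.$$
\end{prop}
\begin{proof}
Order the points, and suppose that their first $k-1$ coordinates are known. Select points $v_1,\ldots,v_{k-1}$ whose images in $\R^{k-1}$ have determinant of the largest possible absolute value $\Delta$. Then
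$$\Delta\leq(k-1)!\vol P_{k-1}\leq\prod_{i<k}nB_i.$$
We may add to the $k$th coordinate any integer combination of the earlier ones. This leaves $\Delta$ possibilities for the $k$th coordinates of $v_1,\ldots,v_{k-1}$.

Let $v$ be one of the other $n+\rho-k+1$ points. By Cramer's rule there are known numbers $|c_i|\leq1$ such that $v-\sum c_iv_i$ has image zero in $\R^{k-1}$. Its image in $\R^k$ lies in $k(P_k-P_k)$, so its $k$th coordinate has absolute value at most $kL_k$. This leaves at most $3nB_k$ possibilities for the $k$th coordinate of $v$. Multiplying over $k$ gives the result.
\end{proof}

Take $B_k=(n+1)2^nt_{k-1}$. By (\ref{growth}), the logarithm of this bound is at most
\begin{equation}\label{upperlog}
2^n\xi\sum_{i\geq0}(\rho+1+2i)2^{-i}+O(n^2\rho+n^3)=(2\rho+6)2^n\xi+O(n^2\rho+n^3).
\end{equation}
This proves Theorem~\ref{main}(i). For part (iv) we show that a polytope with many pairs $\pm v$ of vertices has short chords.

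\begin{lem}\label{symmetric}
Let $P$ be terminal, and suppose that the vertices $v$ with $-v\in P$ span a subspace $H$ of codimension $j$. Then $-P\subset CP$, where $C=(4n+4)^{(n+1)2^j}$.
\end{lem}
\begin{proof}
Choose a basis $w_1,\ldots,w_{n-j}$ of $H$ consisting of such vertices, and let $g$ be any vertex. Modulo $H$, the vector $-g$ is a positive combination of $l\leq j$ vertices which are linearly independent modulo $H$. Call these vertices, together with $g$, $v_0,\ldots,v_l$. After reordering them and changing the signs of some $w_r$, we have a convex combination
\begin{equation}\label{relation}
\sum\beta_iv_i+\sum\gamma_rw_r=0,\qquad\beta_0\geq\ldots\geq\beta_l>0.
\end{equation}
It has at most $n+1$ terms, and up to scale it is the only linear relation among these vectors.

Put $\varepsilon=1/(4n+4)$ and fix $0\leq a\leq l$. By Minkowski's theorem on linear forms there are integers $M,m_i,m_r'$ with
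$$1\leq M\leq\frac{\varepsilon^{-n}}{\beta_0\cdots\beta_{a-1}},\qquad|M\beta_i-m_i|\leq\varepsilon\beta_i\ \ (i<a),\qquad|M\gamma_r-m_r'|\leq\varepsilon.$$
Suppose that $M\beta_a\leq\varepsilon$. Add $M+\varepsilon$ times (\ref{relation}) to the lattice point $y=-\sum_{i<a}m_iv_i-\sum m_r'w_r$. In the resulting expression the coefficients of the $v_i$ are non-negative, and the absolute values of all coefficients sum to at most $(n+2)\varepsilon<1$. As $\pm w_r\in P$, the point $y$ is interior to $P$, so $y=0$. This relation omits $v_a$, so all $m_i$ and $m_r'$ vanish. But then $M=\sum M\beta_i+\sum M\gamma_r\leq(n+1)\varepsilon<1$, which is absurd.

Thus $\beta_a\geq\varepsilon^{n+1}\beta_0\cdots\beta_{a-1}$, and by induction $\beta_a\geq\varepsilon^{(n+1)2^a}\geq1/C$. Now (\ref{relation}) shows that $-g\in CP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
By Lemma~\ref{parity} there are more than $\delta2^n$ pairs $\pm v$ of vertices, and different pairs lie in different classes modulo $2$. Hence $2^{n-j}>\delta2^n$ in Lemma~\ref{symmetric}, and Lemma~\ref{chords} gives $\log L_k\leq O_\delta(n\log n)$. Since $\rho<2^{n+1}$, Proposition~\ref{count} bounds $T(n,\rho)$ by $\exp(O_\delta(2^nn^2\log n))$.
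\end{proof}

\section{Counting from Below: The Lifting Construction}

In this section and the next two, the interior lattice point $o$ of a terminal polytope need not be the origin. We write $\one=(1,\ldots,1)$, and call a lattice polytope \emph{empty} if its only lattice points are its vertices.

Given a positive integer $\tau_0$, put $\sigma_i=\tau_{i-1}+1$ and $\tau_i=\tau_{i-1}\sigma_i$. The numbers $\tau_0,\sigma_1,\sigma_2,\ldots$ are pairwise coprime, and
$$\tau_m\geq\tau_0^{2^m},\qquad\sum_{i=1}^m\frac1{\sigma_i}=\frac1{\tau_0}-\frac1{\tau_m}.$$
Provided that $\tau_{m-1}>1$, it follows that
\begin{equation}\label{unique}
x\in\Z_{>0}^m\text{ and }\sum x_i/\sigma_i\leq1/\tau_0\quad\text{imply}\quad x=\one.
\end{equation}

\begin{defn}
Let $F\subset\R^d$ be a $(d-1)$-simplex and $o$ a point outside its affine hull. The \emph{height function} is the affine function $\ell$ with $\ell|_F=0$ and $\ell(o)=1$. A point $v$ is \emph{opposite} $F$ if $o$ is interior to $\conv(F,v)$. The barycentric coordinate of $o$ at $v$ is then $1/\ell(v)$.
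\end{defn}

\begin{lem}\label{extend}
Let $p$ be opposite $F$, and let $M_1,\ldots,M_m>0$ be such that $\eta=1-\ell(p)\sum1/M_i$ is positive. In $\R^d\times\R^m$ put
$$F'=\conv\bigl(F\times\{0\},(p,M_1e_1),\ldots,(p,M_me_m)\bigr),\qquad o'=(o,\one).$$
The new height function is $\ell'(v,x)=\eta^{-1}\bigl(\ell(v)-\ell(p)\sum x_i/M_i\bigr)$. If $v$ is opposite $F$ or equal to $o$, and if $\ell'(v,x)>\max(0,x_1,\ldots,x_m)$, then $(v,x)$ is opposite $F'$.
\end{lem}
\begin{proof}
The formula for $\ell'$ is clear. Take $o=0$. Give $(v,x)$ the weight $\lambda=1/\ell'(v,x)$, and give $(p,M_ie_i)$ the weight $\lambda_i=(1-\lambda x_i)/M_i>0$. The vector $-\lambda v-(\sum\lambda_i)p$ is a strictly positive combination of the vertices of $F$; use its coefficients as their weights. The weighted sum of all these points is $o'$. Since $\ell-1$ is linear, the total weight is
$$\lambda\ell(v)+\ell(p)\sum\lambda_i=\lambda\eta\,\ell'(v,x)+1-\eta=1.\qedhere$$
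\end{proof}

Suppose that $F$ is an empty lattice simplex, that $o$ and $p$ are lattice points, and that $\ell$ is integral on the lattice. The \emph{standard extension along $p$} is the case $\tau_0=\ell(p)$, $M_i=\sigma_i$. Here
\begin{equation}\label{height}
\ell'(v,x)=\tau_m\Bigl(\frac{\ell(v)}{\tau_0}-\sum\frac{x_i}{\sigma_i}\Bigr)
\end{equation}
is again integral. Also $F'$ is again empty: a lattice point $(v,x)\in F'$ has weight $x_i/\sigma_i$ at $(p,\sigma_ie_i)$, and since $\tau_0\sum x_i/\sigma_i=\ell(v)\in\Z$, coprimality forces each of these weights to be an integer.

The same computations with $d=0$ and $\tau_0=1$ apply to the \emph{Sylvester simplex}
$$S_k=\conv(0,F_0),\qquad F_0=\conv(s_1e_1,\ldots,s_ke_k),\qquad o=\one\qquad(k\geq2).$$
Its height function is $\ell_0(x)=t_k(1-\sum x_i/s_i)$, the facet $F_0$ is empty, and $x$ is opposite $F_0$ if $\ell_0(x)>\max(0,x_1,\ldots,x_k)$. By (\ref{unique}), every lattice point of $S_k$ other than $\one$ has a zero coordinate.

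\begin{defn}
A \emph{marked polytope} is a terminal polytope together with a facet $F$, such that $F$ is a simplex, the height function $\ell$ is integral on the lattice, and every vertex outside $F$ is opposite $F$. These vertices are called \emph{free}. The least value of $\ell$ at a free vertex is the \emph{gap}.
\end{defn}

A marked $d$-polytope with $\rho$ free vertices has $d+\rho$ vertices. It remains marked if some, but not all, of its free vertices are deleted.

\begin{prop}\label{lift}
Let $P$ be marked, with gap at least $K\geq4$ and at least two free vertices. Let $F'$ be the standard extension along a free vertex $p$, with $m=1$ or $2$. For each other free vertex $v$, let $X_v\neq\emptyset$ be the vertex set of an empty lattice polytope in $\prod_{i\leq m}[1,K^i/4]$. Then the convex hull $P'$ of $F'$ and the sets $\{v\}\times X_v$ is marked. Its free vertices are the points of these sets, and its gap is at least $K^{2^m}/2$.
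\end{prop}
\begin{proof}
Let $x\in X_v$. Since $\tau_0\geq K$ we have $\tau_0x_i/\sigma_i\leq K/4$, so
$$\ell'(v,x)\geq\frac{\tau_m}{\tau_0}\cdot\frac K2\geq\frac{K^{2^m}}2>\max x_i.$$
By Lemma~\ref{extend}, $(v,x)$ is opposite $F'$. Thus $F'$ is a facet and $o'$ is interior.

A lattice point of $P'$ lies over a vertex of $P$ or over $o$. The fibres over the vertices are faces of $P'$, and they are empty polytopes. A lattice point $(o,x)$ does not lie in $F'$, so it has positive weight on some $\{v\}\times X_v$. Hence all $x_i$ are positive, and $x=\one$ by (\ref{unique}).
\end{proof}

Fix $0<\theta<1$, and put $K_r=2\exp(\theta\xi2^{r+1})$. We call a marked $r$-polytope \emph{steep} if its gap is at least $K_r$ and $K_r\geq4$. As $K_r^{2^m}/2\geq K_{r+m}$, Proposition~\ref{lift} with $K=K_r$ takes steep polytopes to steep polytopes.

We shall construct many terminal $n$-polytopes sharing the same $F$ and $o$. An equivalence from one of them to a fixed polytope is determined by the images of the $n$ vertices of $F$. By Lemma~\ref{parity}, therefore,
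\begin{equation}\label{overcount}
\text{each equivalence class contains at most $2^{n(n+1)}$ of them.}
\end{equation}

\section{Counting the Simplicial Polytopes}

We first need a marked polytope with two free vertices of equal height which are not joined by an edge.

\begin{lem}\label{base}
Let $k\geq6$ be even, and put $R=t_k/42$. There is a marked polytope $B$ of dimension $k+1$ with free vertices $q^+,q^-,b$ such that
\begin{itemize}
\item[(i)] $\ell(q^+)=\ell(q^-)=2\tau_0$ for an integer $\tau_0\geq R^2$;
\item[(ii)] $\ell(b)$ is odd and at least $2\tau_0$;
\item[(iii)] the midpoint $q$ of $q^+$ and $q^-$ is interior to $\conv(F,b)$.
\end{itemize}
\end{lem}
\begin{proof}
The integer $R=s_4\cdots s_k$ is odd. Modulo $5$ the $t_k$ alternate between $1$ and $2$, so $R\equiv3\pmod5$. The point $p=e_1+e_2+e_3\in S_k$ has $\ell_0(p)=R$. Let $F$ be the standard extension of $F_0$ along $p$ with $m=1$. Its new vertex is $(p,R+1)$, and $\ell(x,z)=(R+1)\ell_0(x)-Rz$. Define $B=\conv(F,b,q^+,q^-)$ using the following points $(x,z)$:
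$$\begin{array}{c|c|c|c|c}
&x&z&\ell_0(x)&\ell(x,z)\\ \hline
b&\one-e_1&(84R+3)/5&21R+1&(21R^2+107R+5)/5\\
q^+&\one-e_2&12R+10&14R+1&2R^2+5R+1\\
q^-&\one-e_3&4R+2&6R+1&2R^2+5R+1
\end{array}$$
They are opposite $F$ by Lemma~\ref{extend}. In the three rows we have $4\ell_0-5z=1$, $7z-6\ell_0=64$ and $3z-2\ell_0=4$ respectively, and $\ell_0$ is odd in the last two. So $z$ and $\ell_0$ are coprime in each row, as they are at $(p,R+1)$. In particular $z$ is odd at $b$. Properties (i) and (ii) follow.

Let $(x,z)$ be a lattice point of $B$, so that $x\in S_k$. If $x=\one$ then the point is not in $F$, so $z>0$, and $z=1$ by (\ref{unique}). Otherwise some $x_i$ is zero. Exactly one of $(p,R+1),b,q^+,q^-$ lies on the face $x_i=0$, and this face is a pyramid over a face of $F_0$. The weight of $(x,z)$ at the apex is an integer, by the coprimality just noted. Since $F_0$ is empty, $(x,z)$ is a vertex. Thus $B$ is marked.

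Evaluating $\ell$ and $\ell_0-z$ shows that the barycentric coordinates of $q$ at $b$ and at $(p,R+1)$ are
$$\gamma=\frac{10R^2+25R+5}{21R^2+107R+5},\qquad\alpha=\frac{556R+27}{21R^2+107R+5}.$$
As $R\geq1056$ we have $\alpha+\gamma<1/2$. The coordinate at $s_ie_i$ is at least $(1/2-\alpha-\gamma)/s_i>0$. This proves (iii).
\end{proof}

We now place vertices over $q^+$ and $q^-$ so that the fibre over $o$ contains a cross-polytope. Each of its $2^m$ facets will have a lattice point close by, and these points can be added as vertices independently.

\begin{prop}\label{cross}
Let $k$ be even, let $k$ and $m$ be sufficiently large in terms of $\theta$, and put $d=k+m+2$. Whenever $m+2\leq A\leq2^{m-1}$, there is a steep $d$-polytope with $A$ free vertices and with at most $d+3$ vertices on each facet.
\end{prop}
\begin{proof}
Let $B,F,o,\ell,\tau_0$ be as in Lemma~\ref{base}. We work with the affine lattice
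$$\Lambda=\{(y,x,z)\in\Z^{k+1}\times\Z^m\times\Z\mid x_1\equiv\ldots\equiv x_m\equiv z\equiv\ell(y)\pmod2\}.$$
For $u\in\{\pm1\}^m$ put
$$\ell_u(y,x)=\tau_m\Bigl(\frac{\ell(y)}{\tau_0}-\sum\frac{u_ix_i}{\sigma_i}\Bigr).$$
Since $\tau_m/\tau_0-\sum\tau_m/\sigma_i=1$, we have $\ell_u\equiv\ell(y)\pmod2$ on $\Lambda$. So $G=\ell_\one(b,\one+2e_1)$ is odd. Let $P$ be the convex hull of $F\times\{0\}\times\{0\}$ and the following points of $\Lambda$:
\begin{align*}
w_i^\pm&=(q^\pm,\pm2\sigma_ie_i,0)\quad(1\leq i\leq m),&b^\pm&=(b,\pm\one,\pm1),\\
v_u&=(o,u,1)\quad(u\neq\one),&a&=(b,\one+2e_1,G+2).
\end{align*}
The function $\ell_u$ vanishes on $F$, equals $0$ or $4\tau_m$ at $w_i^\pm$, and is at least $\tau_m(\ell(b)-3)/\tau_0\geq\tau_m$ at $a$ and $b^\pm$. Moreover
\begin{equation}\label{values}
\ell_u(o,u')=1+2\tau_m\sum_{u_i\neq u_i'}\frac1{\sigma_i},\qquad\ell_u(a)\geq G+2\tau_{m-1}\quad\text{if }u\neq\one.
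\end{equation}

\emph{The marked facet.} Apply Lemma~\ref{extend} with $p=q^+$ and $M_i=2\sigma_i$; the resulting height function is $\ell_\one$. Apply it again with $p=(b,\one+2e_1)$ and $M_1=G+2$. We obtain the simplex $F^*=\conv(F,w_1^+,\ldots,w_m^+,a)$, the point $o^*=(o,\one,1)$, and the height function
$$\ell^*=\bigl((G+2)\ell_\one-Gz\bigr)/2,$$
which is integral on $\Lambda$. At $w_i^-$, $b^\pm$ and $v_u$ we have $x_j\leq1$, $z\leq1$, $\ell_\one\geq3$ and $\ell^*\geq G(\ell_\one-1)/2$. The lemma therefore shows that these points are opposite $F^*$.

\emph{The lattice points.} A point of $P\cap\Lambda$ lies over a vertex of $B$ or over $o$. The fibres over the vertices of $F$ are single points. The fibres over $q^\pm$ are empty simplices, because the $\sigma_i$ are pairwise coprime. The fibre over $b$ is an empty triangle, because the halves of its edge vectors at $b^-$ begin with $(1,1)$ and $(2,1)$.

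Now let $(o,x,z)\in P\cap\Lambda$, so that $z$ and the $x_i$ are odd. Let $u$ be the vector of signs of $x$. From $\ell_u\geq0$ and (\ref{unique}) we get $x=u$. The inequality $\ell_u+2z\geq0$ holds on $P$, so $z\geq1$. If $u=\one$ then $\ell^*\geq0$ gives $z=1$, and the point is $o^*$. If $u\neq\one$ then, by (\ref{values}), all the defining points of $P$ satisfy $\ell_u-z\geq0$, with equality only at $v_u$ and at points with $z=0$. Hence our point is $v_u$, and $v_u$ is a vertex. Thus $P$ is marked.

\emph{The gap.} Delete all the $v_u$ except for $A-m-2$ having $u_1=-1$, and continue to call the result $P$. It has $A$ free vertices. At each of them $\ell_\one-1\geq2\tau_m/\sigma_1$, so the gap is at least $\tau_m^2/\sigma_1\geq\tau_0^{2^{m+1}-2}$. By (\ref{growth}) we have $\log\tau_0\geq2^{k+2}\xi-10$. The logarithm of the gap is therefore at least $(1-2^{-m})(1-O(2^{-k}))2^{d+1}\xi$, and $P$ is steep.

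\emph{The facets.} First we show that the midpoint $(q,0,0)$ of $w_i^+$ and $w_i^-$ is interior to $P$. Let $\psi$ be an affine function which is non-negative on $P$ and vanishes there. Since $(b,0,0)\in P$, Lemma~\ref{base}(iii) shows that $\psi$ vanishes on $\R^{k+1}\times\{0\}\times\{0\}$. So $\psi$ is a linear function of $(x,z)$. Evaluating at all the $w_j^\pm$, and then at $b^\pm$, gives $\psi=0$.

Next we show that the midpoint $(o,\bar u,1)$ of two distinct vertices $v_u,v_{u'}$ is interior. Put $\|x\|=\tau_0\sum|x_i|/\sigma_i$. Since $q^\pm$ and $b$ are opposite $F$, the fibre of $P$ over $o$ contains the pyramid with base $\{(x,0)\mid\|x\|\leq1\}$ and apex $(\one+2e_1,G+2)/\ell(b)$. At $z=1$ its cross-section is the ball of radius $1-\nu$ about $(\one+2e_1)/(G+2)$, where
$$\nu=\frac{\ell(b)}{G+2}\leq\frac{2\tau_0}{\tau_m}.$$
This centre has norm at most $3/(G+2)\leq\nu$. Since $\bar u$ has a zero coordinate and $\tau_{m-1}>4$, we have $\|\bar u\|\leq1-\tau_0/\sigma_m<1-2\nu$. So $(\bar u,1)$ is interior to the fibre. As $o$ is interior to the projection $B$ of $P$, the midpoint is interior to $P$.

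A facet therefore contains at most one point of each pair $w_i^\pm$, and at most one $v_u$. There are $k+4$ other vertices, giving at most $k+m+5=d+3$ in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Choose $\theta<1$ and $j\geq3$ with $2\theta(1-2^{-j})>2-\delta$. Fix $k$ as in Proposition~\ref{cross}, and let $c=2^{-k-j-5}$. Put
$$m=\lceil\log_2(n+\rho)\rceil+1,\qquad d=k+m+2,\qquad A=n+\rho-d.$$
For large $n$, uniformly in $1\leq\rho\leq c2^n$, the proposition applies and $d\leq n-j$. Set aside $n-d$ free vertices $p_d,\ldots,p_{n-1}$ of the polytope it provides. For $r=d,\ldots,n-1$, pass from dimension $r$ to $r+1$ by Proposition~\ref{lift}, extending along the current lift of $p_r$. Each $X_v$ is a single integer, chosen uniformly and independently from $[1,K_r/4]$. The number of vertices remains $n+\rho\leq2^d$ throughout.

Consider $r+2$ vertices which affinely span $\R^r$. Their unique affine relation involves a free vertex other than $p_r$, since $p_r$ and the vertices of the marked facet are affinely independent. The probability that their lifts satisfy the same relation is therefore at most $1/\lfloor K_r/4\rfloor$. For large $d$ we have
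$$\sum_{r\geq d}\frac{2^{r(r+2)}}{\lfloor K_r/4\rfloor}<\frac12,$$
so with probability at least $1/2$ this never happens. In that case each non-vertical facet in dimension $r+1$ has exactly $r+1$ vertices. A vertical facet has no more vertices than the facet onto which it projects. By induction, facets in dimension $r$ have at most $\max(r,d+3)$ vertices, and the final polytope is simplicial.

Fix the choices made for the lifts of $p_d,\ldots,p_{n-1}$ in such a way that the conditional probability of success is still at least $1/2$. This fixes the final marked facet. Different choices for the other $\rho$ free vertices give different polytopes. By (\ref{overcount}),
\begin{align*}
\log Q(n,\rho)&\geq\rho\sum_{r=d}^{n-1}\log\lfloor K_r/4\rfloor-O(n^2)\\
&\geq2\theta(1-2^{-j})\rho2^n\xi-O(n\rho+n^2).
\end{align*}
For large $n$ this exceeds $(2-\delta)\rho\log s_n$.
\end{proof}

\section{Counting the Non-Simplicial Polytopes}

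\begin{prop}\label{full}
Let $J\geq2$. For all sufficiently large $d$ there is a steep $d$-polytope with $(1-2^{-J})^22^d$ free vertices.
\end{prop}
\begin{proof}
Write $d=k+J+1$. In $\R^k$ take $p=\one-e_{J+1}$, $p'=\one-e_{J+2}$ and
$$C=\bigl(\{0,1\}^J\setminus\{\one\}\bigr)\times\{1,2\}^{k-J}.$$
On $C$ we have $\ell_0\geq t_k(1/s_J-1/t_J)\geq t_k/(2s_J)$. Hence $p$, $p'$ and the points of $C$ all have $\ell_0\geq K:=t_k/s_{J+2}$. They lie in $S_k$ and are opposite $F_0$.

Let $F'$ be the standard extension of $F_0$ along $p$ with $m=J$. By (\ref{height}) we have $\ell'\geq K^{2^J}/2$ on $(C\cup\{p'\})\times\{0,1\}^J$, so these points are opposite $F'$. Let $F''$ be the standard extension of $F'$ along $(p',\one)$ with $m=1$, and put
$$W=C\times\bigl(\{0,1\}^J\setminus\{0\}\bigr)\times\{1,2\},\qquad P=\conv(F'',W).$$
The set $W$ has the required size. On $W$ we have $\ell''\geq K^{2^{J+1}}/8$, so its points are opposite $F''$. The logarithm of this bound is $2^{d+1}\xi-O_J(1)$. It remains to check that $P$ is terminal and that the points of $W$ are vertices.

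Write a lattice point $(x,y,z)\in P$ as a convex combination of the defining points, and let $\beta$ be the total weight on $W$. If $\beta=0$ the point is a vertex of the empty simplex $F''$. Suppose that $\beta>0$.

If $x\neq\one$ then $x_i=0$ for some $i$, and $i\leq J$ because $\beta>0$. So no vertex over $p$ or $p'$ is used. Then $y$ is a non-zero integer vector with entries in $[0,\beta]$, which forces $\beta=1$. As $W$ consists of vertices of a unit cube, the point belongs to $W$ and the combination is trivial. This also shows that the points of $W$ are vertices.

If $x=\one$ then $1=\ell_0(x)\geq\beta K$, so $2\beta<1$. The contribution of $W$ to the integer $z$ lies in $(0,1)$, so the vertex over $(p',\one)$ must be used. Hence all $y_i$ are positive. Two applications of (\ref{unique}) give $y=\one$ and $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
For large $K$, the box $[1,K/4]\times[1,K^2/4]$ contains $\Omega(K^6)$ lattice parallelograms of area $1$. Indeed, there are $\Omega(K^3)$ coprime pairs $(a,b)$ with $1\leq a\leq K/16$ and $1\leq b\leq K^2/16$. Each extends to a lattice basis by some $(a',b')\in[0,a]\times[0,b]$. The parallelogram on this basis has $\Omega(K^3)$ translates in the box, and no parallelogram is obtained more than twice.

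Choose $\theta<1$ with $4\theta/5>4/5-\delta$, and $J$ with $(1-2^{-J})^2>1-\delta/2$. Choose $d\equiv n\pmod2$, sufficiently large but bounded in terms of $\delta$. Put $f_r=\lfloor(\rho-3)2^{r-n}\rfloor$. Then $f_d+3\leq(1-\delta/2)2^d$, so by Proposition~\ref{full} there is a steep $d$-polytope with $f_d+3$ free vertices.

Suppose that in dimension $r$ we have $f_r+3$ free vertices, three of which do not depend on any choices made so far. Apply Proposition~\ref{lift} with $m=2$, extending along one of these three. For the other two take fixed non-empty subsets of $\{1,2\}^2$ of total size $f_{r+2}-4f_r+3$, a number between $3$ and $6$. For each of the remaining $f_r$ take the vertices of any parallelogram as above. This reproduces the situation in dimension $r+2$.

In dimension $n$ we arrive at distinct polytopes with $\rho$ free vertices and a common marked facet. Each has a parallelogram as a face, so is not simplicial. By (\ref{overcount}),
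\begin{align*}
\log\bigl(T(n,\rho)-Q(n,\rho)\bigr)&\geq\sum_{i=1}^{(n-d)/2}f_{n-2i}\bigl(6\log K_{n-2i}-O(1)\bigr)-O(n^2)\\
&\geq12\theta\rho2^n\xi\sum_{i=1}^{(n-d)/2}16^{-i}-O(2^n).
\end{align*}
Since $\rho\geq n$, this is $(4\theta/5-o(1))\rho\log s_n$.
\end{proof}

\section{Counting all Terminal Polytopes}

\begin{proof}[Proof of Theorem~\ref{total}]
From the vertices of a terminal polytope discard one member of each pair $\pm v$. By Lemma~\ref{parity} fewer than $2^n$ points remain. They span $\R^n$, and they determine the polytope up to $2^{2^n}$ possibilities. Hence (\ref{upperlog}) gives $T(n)\leq s_n^{(2+o(1))2^n}$. The lower bounds for $Q(n)$ and $T(n)-Q(n)$ follow from Theorem~\ref{main}(ii) and (iii), on taking $\rho$ as large as allowed.

By Lemma~\ref{parity} the process of adding vertices must stop. So every terminal polytope is the convex hull of some of the vertices of a maximal one, and
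$$2^{-2^{n+1}}T(n)\leq T_{\max}(n)\leq T(n).$$

Every terminal simplex is minimal, so $T_{\min}(n)\geq Q(n,1)\geq s_n^{2-o(1)}$. For the upper bound, let $P$ be minimal with $n+\rho$ vertices. No proper subset of its vertices positively spans $\R^n$. By Carath\'eodory's theorem, any vertex $g$ belongs to an $a$-simplex $\Sigma$, with $a\geq1$ and with vertices among those of $P$, which has the origin in its relative interior. By Steinitz's theorem, at most $2(n-a)$ further vertices are needed to positively span the quotient by the span of $\Sigma$. Minimality gives $n+\rho\leq a+1+2(n-a)$, so that $a\leq n+1-\rho$ and $\rho\leq n$.

Apply Lemma~\ref{deep} to $\Sigma$, with interior points tending to $g$. The lattice point it provides must be the origin, so $-g\in t_aP$. Thus $-P\subset t_{n+1-\rho}P$, and Lemma~\ref{chords} gives
$$\log L_k\leq\xi\min(2^k,2^{n+2-\rho})+O(n).$$
By Proposition~\ref{count}, the logarithm of the number of such $P$ is at most
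$$2^n\xi\sum_{i\geq0}(\rho+1+2i)\min(2^{-i},2^{2-\rho})+O(n^3).$$
The sum equals $8$ when $\rho=1$, and equals $2^{3-\rho}(\rho^2+1)\leq10$ when $\rho\geq2$. Adding the counts for $\rho\leq n$ gives $T_{\min}(n)\leq s_n^{10+o(1)}$.
\end{proof}

\end{document}
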